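\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,fullpage,hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bT}{\mathbf T}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\newtheorem{mthm}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
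\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sit}[thm]{}

\title[Flexible cones over Fano--Mukai varieties]{Affine cones over Fano--Mukai
varieties of genus at least $5$: flexibility in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Flexible affine variety, affine cone, Fano--Mukai variety}
\subjclass[2020]{Primary 14J45; Secondary 14J35, 14R10, 14R20}

\begin{document}

\begin{abstract}
We prove that every smooth Fano--Mukai variety of dimension $n\ge4$ and genus
$g\ge5$ with $n+g\ge11$ has flexible affine cones. This covers all the fourfolds
of genus at least $7$, all the Gushel--Mukai fivefolds and sixfolds, and all the
smooth intersections of three quadrics of dimension at least $6$. The same holds
for the general fivefold of genus $5$. Moreover, every Fano--Mukai fourfold of
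genus $10$, without exception, is a union of open subsets isomorphic to $\A^4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

We work over $\CC$. An affine variety of dimension at least two is
\emph{flexible} if the group generated by its $\Ga$-actions is transitive on the
smooth locus. This group is then $m$-transitive there for every $m$
\cite[Theorem~0.1]{AFKKZ13}. It is an open problem to decide which Fano varieties
have flexible affine cones, see the survey \cite{CPPZ21}. Known examples include
the flag varieties \cite{AKZ12}, the anticanonically polarized del Pezzo surfaces
of degree $4$ and $5$ \cite{Pe13}, and the smooth intersections of two quadrics
of dimension at least three \cite{ST25}.

A \emph{Fano--Mukai variety} of dimension $n$ and genus $g$ is a smooth
projective variety $X$ with $\Pic(X)=\ZZ H$, where $H$ is ample, $-K_X=(n-2)H$
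and $H^n=2g-2$. Prokhorov and Zaidenberg \cite[Theorem~1]{PZ20} proved
flexibility of the cones over the fourfolds of genus $10$. Hoff and Truong
\cite{HoT22} treated the \emph{general} fourfolds of genus $7$, $8$ and $9$, and
asked whether generality can be dropped \cite[Problem~5.11]{HoT22}. Hang and
Truong \cite{HaT23} did so in genus $7$. Our main theorem answers this question
completely, extends the answer to all higher dimensions, and reaches the genera
$6$ and $5$.

\begin{mthm}\label{thm:A}
Let $X$ be a Fano--Mukai variety of dimension $n$ and genus $g$. In each of the
following cases, all ample polarizations of $X$ give flexible affine cones:
\begin{enumerate}
\item[(a)] $g\ge7$ and $n\ge4$;
\item[(b)] $g=6$ and $n\ge5$;
\item[(c)] $g=5$ and $n\ge6$;
\item[(d)] $g=n=5$ and $X$ is general.
\end{enumerate}
\end{mthm}

In genus $5$ to $8$ the proof rests on one construction. We find birational
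linear projections of $X$ whose inverses are obtained by solving a square system
of linear equations. The geometry of the determinant then yields quadric sections
of $X$ whose complements have double covers of the form $uv=f$. Hypersurfaces of
this form, called suspensions, carry many $\Ga$-actions by the work of Kaliman
and Zaidenberg \cite{KZ99}. The main task is to reach every point of every $X$.

In genus $10$ more is true. The fourfolds of this genus are known to be covered
by affine spaces, except possibly the one with $\Aut^0=\Ga\times\Gm$, where the
known charts miss a line \cite[Theorem~2]{PZ20}. We remove this exception.

\begin{mthm}\label{thm:B}
Every Fano--Mukai fourfold of genus $10$ is covered by complements of hyperplane
sections isomorphic to $\A^4$.
\end{mthm}

The only pairs $(n,g)$ with $n\ge4$ and $g\ge5$ missing from
Theorem~\ref{thm:A} are $(4,5)$ and $(4,6)$. The very general members of these
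two families are irrational \cite{HPT18,BMP26}, and we do not decide whether
their cones are flexible. Nor were we able to remove the generality assumption in
(d), see Remark~\ref{rem:open}.

Section~\ref{sec:crit} contains a criterion of flexibility, and
Section~\ref{sec:susp} the construction of suspensions. Theorem~\ref{thm:B} is
proved in Section~\ref{sec:10}. Sections~\ref{sec:789}, \ref{sec:6}
and~\ref{sec:5} deal with the genera $7$ to $9$, genus $6$ and genus $5$,
respectively. The flexibility theorems of \cite{PZ20,HoT22,HaT23} are not used.

\section{Fano--Mukai varieties and a criterion of flexibility}\label{sec:crit}

\begin{thm}[{\cite{Muk89,Mel99,BKM25}}]
Let $X$ be a Fano--Mukai variety with $n\ge4$ and $g\ge5$. Then $g\le10$, and
$|H|$ embeds $X$ as a transversal intersection of
\begin{itemize}
\item three quadrics, if $g=5$;
\item the cone in $\PP^{10}$ over $\Gr(2,5)$, a linear subspace and a quadric,
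if $g=6$;
\item a linear subspace and a homogeneous variety $\Sigma$, if $g\ge7$. For
$g=7,8,9,10$ this is the spinor tenfold, $\Gr(2,6)$, $\mathrm{LG}(3,6)$ and the
adjoint variety of $G_2$, respectively.
\end{itemize}
\end{thm}

From now on $X$ is such a variety, and $R$ is its homogeneous coordinate ring,
which is factorial. For a form $f$ we put $X_f=\{f\ne0\}$. The embedded tangent
space at $x$ is $\bT_xX$. A quadratic form and its polar bilinear form are
denoted by the same letter.

\begin{defi}
A \emph{local action} is a $\Ga$-action on an affine open subset of $X$. A subset
of $X$ is \emph{invariant} if it contains every orbit of a local action that it
meets. An open subset $U\subset X$ is \emph{mobile} if $X$ is the only closed
invariant subset meeting $U$.
\end{defi}

Flexible affine open subsets are mobile, and so are unions of mobile subsets.

\begin{rem}\label{rem:lnd}
Let $\partial$ be a homogeneous locally nilpotent derivation of $R_f$ of degree
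$d$, and let $l$ be a linear form in its kernel. Then $l^{-d}\partial$ defines a
local action on $X_{fl}$. Hence the preimage in $\Spec R_f$ of an invariant
subset is stable under the flow of $l\partial$.
\end{rem}

The following is a variant of the criteria of \cite[Theorem~5]{Pe13} and
\cite[Theorem~1.4]{MPS18}. The lifting of actions to the cone goes back to
\cite{KPZ11}.

\begin{prop}\label{prop:crit}
If $X$ is mobile, then the affine cone over $(X,mH)$ is flexible for all $m>0$.
\end{prop}

\begin{proof}
The smooth locus of the cone is a $\Gm$-bundle $X^*\to X$. Since $\Pic(X)=\ZZ$,
the domain of a local action is $X_f$ for some homogeneous function $f$ on the
cone. Line bundles on normal $\Ga$-varieties are linearizable \cite{KKLV89}. So
the action lifts to a locally nilpotent derivation $\partial$ of degree zero on
the open set $f\ne0$ of the cone. It kills the unit $f$, so $f^k\partial$ is a
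locally nilpotent derivation of the whole cone for $k\gg0$. Let $G$ be the group
generated by the flows of all these derivations. It is normalized by $\Gm$.

The orbits of $G$ and of $G\cdot\Gm$ are locally closed
\cite[Proposition~1.3]{AFKKZ13}. A $G\cdot\Gm$-orbit of minimal dimension in
$X^*$ is closed, and its image in $X$ is closed and invariant. Hence $G\cdot\Gm$
is transitive on $X^*$. Thus $\Gm$ permutes the $G$-orbits transitively, and they
are all closed in $X^*$. Let $O$ be one of them. If $O\ne X^*$, then its
stabilizer in $\Gm$ is a finite group $\mu_r$, and $O/\mu_r\to X$ is bijective,
hence an isomorphism. This gives a section of $X^*/\mu_r\to X$, which is
impossible because $rmH\not\sim0$.
\end{proof}

\section{Determinantal projections and suspensions}\label{sec:susp}

\begin{defi}
Let $Y$ be either $\PP^n$ or a quadric of rank at least $5$ in $\PP^{n+1}$, and
let $R(Y)$ be its homogeneous coordinate ring. A linear projection
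$\pi\colon X\dashrightarrow Y$ is \emph{determinantal} over an open set
$\Omega\subset Y$, with \emph{determinant} $F\in R(Y)$, if
\[
\pi^{-1}(\Omega)\cong\{\xi\in\cE\mid M\xi=\eta\}
\]
as schemes over $\Omega$. Here $M\colon\cE\to\cE'$ is a map of vector bundles of
equal rank on $\Omega$, $\eta$ is a section of $\cE'$, the form $F\ne0$ cuts out
the divisor of $\det M$, and $Y_F\subset\Omega$.
\end{defi}

In this situation $\pi$ identifies $X_F$ with $Y_F$.

\begin{sit}\label{sit:eichler}
Let $\alpha$ be a quadratic form of rank at least $3$ in $y=(y_1,\dots,y_n)$.
For an isotropic vector $e$ and $e'\in e^\perp$ consider the linear vector field
\[
\delta(y)=\alpha(e,y)\,e'-\alpha(e',y)\,e .
\]
It is nilpotent, and it kills $\alpha$ and the linear form $\alpha(e,\cdot)$.
At a point $y$ with $d\alpha(y)\ne0$, the fields $\delta$ with $\alpha(e,y)\ne0$
span $y^\perp=\ker d\alpha(y)$. Indeed, for fixed $e$ their values contain
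$e^\perp\cap y^\perp$. Since $\rk\alpha\ge3$, two general choices of $e$ give
distinct hyperplanes of $y^\perp$.
\end{sit}

\begin{prop}\label{prop:susp}
Let $\pi$ be determinantal over $\Omega$, with irreducible determinant $F$ of
degree at least $2$. Let $\alpha$ be a quadratic form of rank at least $3$ in
linear forms $y_1,\dots,y_n$ on $Y$. Suppose that $Y_\alpha\subset\Omega$ and
\[
R(Y)_\alpha=B[F],\qquad\text{where } B=\CC[y_1,\dots,y_n]_\alpha .
\]
Then $X_\alpha$ is mobile.
\end{prop}

\begin{proof}
Pull $M$ and $\eta$ back to $\Spec B[F]$. The divisor $F=0$ is the smooth variety
$\Spec B$, so near each of its points $M$ is equivalent to
$\operatorname{diag}(F,1,\dots,1)$. Thus $\operatorname{coker}M$ is a graded
invertible $B$-module. As $B$ is factorial, this module is free on a homogeneous
generator. Lift the resulting surjection $\cE'\to B$ to a homogeneous map
$\lambda\colon\cE'\to B[F]$. Then $\lambda M=F\mu$ for some $\mu$. The function
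$t=\mu(\xi)$ identifies $\{M\xi=\eta\}$ with $\{Ft=\lambda(\eta)\}$. This is
clear where $F\ne0$, and follows from the diagonal form near $F=0$. Write
$\lambda(\eta)=f+Ff'$ with $f\in B$, and put $u=F$, $v=t-f'$. We get
\[
R_\alpha=B[u,v]/(uv-f),
\]
where $u$, $v$ and $f$ are homogeneous.

We claim that $f$ is not constant on the irreducible quadric $\{\alpha=1\}$.
Otherwise $f=c\alpha^k$, with $c\ne0$ since $R$ is a domain, and so $F$ is a unit
of $R_\alpha$. Now $X_F\cong Y_F$ has only constant units, and its class group is
cyclic of order $\deg F$. Hence $F$ is prime in $R$. So it divides $\alpha$, and
is therefore proportional to $\alpha$. This is absurd, as $F$ is transcendental
over $B$.

The variety $S=\{uv=f,\ \alpha=1\}$ is an \'etale double cover of $X_\alpha$, so
it is smooth. It is irreducible by the claim. Let $\tilde Z\ne\varnothing$ be the
preimage in $S$ of a closed invariant subset. For $\delta$ as in
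\ref{sit:eichler} the derivations
\[
u\delta+\delta(f)\partial_v,\qquad v\delta+\delta(f)\partial_u
\]
of $R_\alpha$ are homogeneous and locally nilpotent, and they kill $\alpha$ and
$\alpha(e,\cdot)$. By Remark~\ref{rem:lnd} and \ref{sit:eichler}, $\tilde Z$
contains every level $\{u=c\}$ or $\{v=c\}$, $c\ne0$, that it meets.

At a point of $S$ with $u=v=0$, smoothness implies $\delta(f)\ne0$ for some
$\delta$ with $\alpha(e,y)\ne0$, and the corresponding flows leave $\{u=v=0\}$.
So $\tilde Z$ contains a nonzero level, say of $u$. The function $v$ is
nonconstant on it. Hence $\tilde Z$ contains infinitely many levels of $v$, and
$\tilde Z=S$.
\end{proof}

\begin{sit}\label{sit:cubic}
The main example is the following. Let $Y=\PP^n$, and let $F$ be a cubic with a
double point $o$ whose tangent cone $\alpha=\partial_oF$ has rank at least $3$.
In suitable coordinates $F=\alpha(y)\,l+c(y)$, so $R(Y)_\alpha=B[F]$. The cubic
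$F$ is irreducible unless $\alpha$ divides it. In particular, it is irreducible
if it has two such double points with nonproportional forms $\alpha$.
\end{sit}

\begin{lem}\label{lem:line}
In the setting of \ref{sit:cubic}, let $x\in X_F=Y_F$ satisfy $\alpha(x)=0$ and
$d\alpha(x)\ne0$. Then an invariant subset containing $x$ contains the affine
line $x+\CC o$.
\end{lem}

\begin{proof}
The derivation $\alpha\delta-\delta(F)\partial_l$ of $\CC[y,l]$ kills $F$,
$\alpha$ and $\alpha(e,\cdot)$. It is locally nilpotent, since on $B[F]$ it
equals $\alpha\delta$. Its orbit through $x=(y,l)$ is the required line, provided
$\delta(F)(x)\ne0$. By Euler's formula the derivative of $F$ at $x$ along $(y,0)$
is $3F(x)\ne0$. Since $y\in y^\perp$, by \ref{sit:eichler} some $\delta$ with
$\alpha(e,y)\ne0$ has $\delta(F)(x)\ne0$. Now apply Remark~\ref{rem:lnd}.
\end{proof}

\section{Affine $4$-spaces in the fourfolds of genus $10$}\label{sec:10}

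Let $\fg$ be the Lie algebra of $G_2$, with Killing form $(\ ,\ )$, Cartan
subalgebra $\ft$ and root vectors $e_\gamma$. In this section $\alpha$ and
$\beta$ are the short and the long simple root, and $\theta=3\alpha+2\beta$. The
variety $\Sigma\subset\PP(\fg)$ is the orbit of the long root vectors. Let
$X=\Sigma\cap h^\perp$ be a smooth hyperplane section. The affine tangent space
of $\Sigma$ at $p$ is $[\fg,p]$, so smoothness means that
\begin{equation}\label{eq:smooth}
[h,p]\ne0\qquad\text{for all } p\in\Sigma .
\end{equation}

\begin{lem}\label{lem:levi}
The element $h$ is conjugate to an element of
$\fl=\ft\oplus\CC e_\alpha\oplus\CC e_{-\alpha}$.
\end{lem}

\begin{proof}
A nilpotent element is conjugate to one commuting with $e_\theta$. So by
\eqref{eq:smooth} the semisimple part $h_s$ is nonzero, and we may assume
$h_s\in\ft$. If a long root vanished on $h_s$, then the nilpotent part of $h$
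would lie in the corresponding $\mathfrak{sl}_2$, and $h$ would commute with a
point of $\Sigma$. Hence the centralizer of $h_s$ lies in a conjugate of $\fl$.
\end{proof}

\begin{lem}\label{lem:A4}
If $h\in\fl$ and $\gamma$ is a long root, then
$X\setminus e_\gamma^\perp\cong\A^4$.
\end{lem}

\begin{proof}
The big cell $\Sigma\setminus e_\gamma^\perp\cong\A^5$ consists of the points
$\exp(a+te_\gamma)\,e_{-\gamma}$, where $a$ runs over the span of the four
$e_\mu$ with $\langle\mu,\gamma^\vee\rangle=1$. The equation of $X$ there is
\[
\Phi=\bigl(h,\exp(a)e_{-\gamma}\bigr)
+t\,\bigl([h,e_\gamma],\exp(a)e_{-\gamma}\bigr)=0 .
\]
If $[h,e_\gamma]\in\CC e_\gamma$, then by \eqref{eq:smooth} the coefficient of
$t$ is a nonzero constant, and we are done. This applies to $\gamma=\pm\theta$.

The elements $s_\alpha$ and $-1$ of the Weyl group preserve $\fl$, and together
they permute the other four long roots transitively. So we may assume that
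$\gamma=3\alpha+\beta$ and that $h$ has a nonzero $e_{-\alpha}$-component. The
group $\exp(\CC e_\alpha)$ fixes $e_\gamma$. Conjugating by it, we arrange that
the $\ft$-component $h_0$ of $h$ satisfies $\gamma(h_0)=0$. Write
\[
a=a_0e_{-\beta}+a_1e_\alpha+a_2e_{2\alpha+\beta}+a_3e_\theta .
\]
Only monomials of weight $\gamma$ or $\gamma\pm\alpha$ occur in $\Phi$, so
\[
\Phi=a_1\bigl(c_1t+c_2a_1a_2+c_3a_0a_3+c_4a_2\bigr)
+a_0\bigl(c_5a_3+c_6a_2^2\bigr)+c_7a_2 .
\]
Here $c_1\ne0$ because $[e_{-\alpha},e_\gamma]\ne0$, and $c_7\ne0$ because $X$ is
smooth at the origin. By the invariance of the Killing form,
\[
c_5=\tfrac12\bigl(h_0,[e_{-\beta},[e_\theta,e_{-\gamma}]]
+[e_\theta,[e_{-\beta},e_{-\gamma}]]\bigr)
=-\tfrac12(\beta+\theta)(h_0)\,\bigl([e_{-\beta},e_\theta],e_{-\gamma}\bigr).
\]
Since $\theta-\beta=\gamma$, we have $\beta(h_0)=\theta(h_0)$. This number is
nonzero by \eqref{eq:smooth}, as $[h,e_\theta]=\theta(h_0)e_\theta$. So
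$c_5\ne0$. Thus the two expressions in parentheses in $\Phi$ can be taken as new
coordinates $t'$ and $a_3'$ in place of $t$ and $a_3$. The equation becomes
$a_1t'+a_0a_3'+c_7a_2=0$, which defines $\A^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}, and of Theorem~\ref{thm:A} for $g=10$]
By Lemma~\ref{lem:levi} we may assume $h\in\fl$. Let $L$ be the connected
subgroup with Lie algebra $\fl$. The space $\fl^\perp$ is a sum of four
irreducible $L$-modules, each containing a long root vector. So it is spanned by
the vectors $ge_\gamma$ with $g\in L$ and $\gamma$ long. The nonzero nilpotent
elements of $\fl$ are conjugate to short root vectors, so
$\Sigma\cap\PP(\fl)=\varnothing$. Hence the sets $X\setminus(ge_\gamma)^\perp$
cover $X$. They are isomorphic to $\A^4$ by Lemma~\ref{lem:A4} applied to
$g^{-1}h$. The fivefold $\Sigma$ is covered by big cells. In both dimensions
Proposition~\ref{prop:crit} applies.
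\end{proof}

\section{Tangential projections in genus $7$, $8$ and $9$}\label{sec:789}

As in \cite{HoT22}, we project from the tangent space at a general point.

\begin{sit}\label{sit:lines}
For $g=7,8,9$ the lines on $\Sigma$ through a point $p$ form a subvariety of
codimension $3$ in $\PP(T_p\Sigma)$. It is $\Gr(2,5)$, $\PP^1\times\PP^3$ and the
Veronese surface, respectively. If $X$ is a fourfold and $p\in X$ is general,
then all lines on $X$ through $p$ are free \cite[II.3.11]{Kol96}, so their normal
bundles are trivial. Therefore $\PP(T_pX)=\PP^3$ meets this subvariety
transversally, in $5$, $4$ and $4$ points, respectively. These points span
$\PP^3$, because the three varieties are arithmetically Cohen--Macaulay.
\end{sit}

\subsection*{The cases $g=7$ and $g=8$}
Fix $p\in\Sigma$. We use the standard coordinates $(s,A,w)$ with $p=(1,0,0)$ and
$A\in T_p\Sigma$, and the following notation:
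\[
\begin{array}{llll}
g=7: & \CC\oplus\Lambda^2V_5\oplus V_5^*, & Y_0=\PP(V_5^*), &
\cE_w=\Lambda^2\ker w;\\[2pt]
g=8: & \CC\oplus(V_2\otimes V_4)\oplus\Lambda^2V_4, & Y_0=\Gr(2,V_4), &
\cE_w=V_2\otimes S_w .
\end{array}
\]
Here $\dim V_i=i$, and $S_w\subset V_4$ is the plane given by $w$. A point with
$w\ne0$ lies on $\Sigma$ if and only if $[w]\in Y_0$, $A\in\cE_w$ and
$2sw=A\wedge A$. The last equation just determines $s$.

Let $X\ni p$ be a fourfold. Its equations in $\Sigma$ read
$\lambda(A)+\mu(w)=0$, where $\lambda$ is the projection
$T_p\Sigma\to T_p\Sigma/T_pX$ and $\mu$ is linear. The determinant of
$\lambda|_\cE$ is a form $F_p(w)$ on $Y_0$, of degree $3$ for $g=7$ and $2$ for
$g=8$. It vanishes exactly where $\cE_w\cap T_pX\ne0$.

\begin{lem}\label{lem:sym}
For any point $x$ of the fourfold $X$, one has $F_p(x)\ne0$ for general $p\in X$.
\end{lem}

\begin{proof}
We have $w(x)\ne0$ if and only if the line $px$ does not lie on $\Sigma$. In this
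case the closure of the fibre of $\Sigma\dashrightarrow Y_0$ through $x$ is a
quadric $Q_{p,x}$ which depends symmetrically on $p$ and $x$. Indeed, view $p$
and $x$ as subspaces. Then $Q_{p,x}$ consists of the subspaces containing
$p\cap x$ if $g=7$, and of those contained in $p+x$ if $g=8$. Furthermore,
$F_p(x)\ne0$ if and only if the linear spans of $X$ and $Q_{p,x}$ meet just in
the line $px$. Thus $F_p(x)\ne0$ is equivalent to $F_x(p)\ne0$, and it suffices
to show that the form $F_x$ is nonzero on $Y_0$.

A nonzero vector $A\in T_x\Sigma$ lies in exactly one $\cE_w$, unless it is the
direction of a line, in which case such $[w]$ form a plane. The lines on $X$
through $x$ form a family of dimension at most one, since $\bT_xX$ contains no
divisor of $X$. So the $[w]$ with $\cE_w\cap T_xX\ne0$ form a set of dimension at
most $3$, whereas $\dim Y_0=4$.
\end{proof}

\begin{lem}\label{lem:F}
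Let $p$ be a general point of the fourfold $X$.
\begin{enumerate}
\item[(i)] If $g=7$, then the ordinary double points of the cubic $F_p$ span
$\PP^4$.
\item[(ii)] If $g=8$, then in suitable coordinates
$Y_0=\{\sum_{i=1}^3s_it_i=0\}$ and $F_p=\sum_{i=1}^3\mu_is_it_i$ with distinct
$\mu_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $T=T_pX$. (i) Let $A_1,\dots,A_5\in T$ be the decomposable bivectors from
\ref{sit:lines}, and let $L_i\subset V_5$ be the corresponding planes. There are
only finitely many decomposable points in $\PP(T)$. Hence $L_i\cap L_j=0$ and
$T\cap\Lambda^2(L_i+L_j)=\langle A_i,A_j\rangle$, and any three of the $L_i$ span
$V_5$. So the points $o_{ij}=(L_i+L_j)^\perp\in\PP^4$ are distinct.

Up to a unit, $F_p$ is the determinant of $T\to\ker w$, $A\mapsto w\ctr A$. Put
$o=o_{12}$, and let $m_1,m_2$ be a basis of $o\ctr T\subset L_1\oplus L_2$. In
local coordinates $y\in L_1^*\oplus L_2^*$ at $o$, this determinant begins with
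the quadratic term
\[
(y\ctr A_1)\wedge(y\ctr A_2)\wedge m_1\wedge m_2 .
\]
This term has rank $4$ unless $o\ctr T$ meets $L_1$ or $L_2$. Suppose
$0\ne o\ctr A\in L_1$ with $A\in T$. Then $A-cA_2\in L_1\wedge V_5$ for some $c$.
This vector is tangent to $\Gr(2,5)$ at $A_1$ and is not proportional to $A_1$,
contrary to transversality. So the $o_{ij}$ are ordinary double points.

No three of them are collinear, since a cubic is singular along any line through
three singular points. Hence the $o_{1j}$ span $\PP(L_1^\perp)$ and the $o_{2j}$
span $\PP(L_2^\perp)$. These two planes span $\PP^4$.

(ii) Let $e_i\otimes w_i$, $i=1,\dots,4$, be the basis of $T$ given by
\ref{sit:lines}. The $e_i$ are pairwise nonproportional and the $w_i$ form a
basis of $V_4$, for otherwise $\PP(T)$ would meet $\PP^1\times\PP^3$ in a curve.
Write $e_i=(1,\lambda_i)$ and $S_w=\ker\varphi_1\cap\ker\varphi_2$. Then $F_p$ is
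the determinant with rows $(\varphi_j(w_i))_i$ and
$(\lambda_i\varphi_j(w_i))_i$, $j=1,2$. Its Laplace expansion has the stated form
in suitably signed Pl\"ucker coordinates, with
\[
\mu_1=\lambda_1\lambda_2+\lambda_3\lambda_4,\quad
\mu_2=\lambda_1\lambda_3+\lambda_2\lambda_4,\quad
\mu_3=\lambda_1\lambda_4+\lambda_2\lambda_3 .
\]
These are distinct; for instance,
$\mu_1-\mu_2=(\lambda_1-\lambda_4)(\lambda_2-\lambda_3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} for $g=7,8$]
Let $n\ge4$ and $x\in X$. By Bertini's theorem there is a smooth fourfold
$X'=X\cap\{h_1=\dots=h_{n-4}=0\}$ through $x$, with linear forms $h_i$. Take a
general $p\in X'$, and let $F=F_p$ be the form attached to $X'$. Then $F(x)\ne0$
by Lemma~\ref{lem:sym}. Consider the projection $\pi=(w,h_1,\dots,h_{n-4})$ of
$X$ to the $n$-dimensional cone $Y$ over $Y_0$. Its fibres over $w\ne0$ are
obtained by prescribing the value of $\lambda(A)$ for $A\in\cE_w$. So $\pi$ is
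determinantal over $\{w\ne0\}$ with determinant $F$.

Let $g=7$. By Lemma~\ref{lem:F}(i) and Euler's formula, some ordinary double
point $o$ of $F_p$ has $\partial_oF(x)\ne0$. By \ref{sit:cubic} and
Proposition~\ref{prop:susp}, $x$ lies in a mobile open set.

Let $g=8$. By Lemma~\ref{lem:F}(ii), $F$ is irreducible on $Y$. Make a general
linear change of the variables $s_1,s_2,s_3$. The forms $\sum s_it_i$ and $F$ are
linear in the first two of the new variables, with determinant
\[
\alpha=c_{12}t_1t_2+c_{13}t_1t_3+c_{23}t_2t_3,
\]
where the $c_{ij}$ are general. So $\rk\alpha=3$ and
$R(Y)_\alpha=\CC[y]_\alpha[F]$, where $y$ stands for the other $n$ coordinates.
Since $F(x)\ne0$, at least two of the products $s_it_i$ are nonzero at $x$. Hence
$\alpha(x)\ne0$, and Proposition~\ref{prop:susp} applies again.

In both cases $X$ is mobile, and we conclude by Proposition~\ref{prop:crit}.
\end{proof}

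\subsection*{The case $g=9$}

\begin{proof}[Proof of Theorem~\ref{thm:A} for $g=9$]
The variety $\Sigma=\mathrm{LG}(3,6)$ is covered by big cells, so let $n=4$ or
$5$. Fix $x\in X$. The Lagrangian subspaces meeting $x$ form a hyperplane section
of $\Sigma$ which is singular at $x$. By transversality it does not contain $X$.
So $x$ lies in the big cell opposite to a general point $p\in X$. It suffices to
show that the intersection $U$ of $X$ with this cell is mobile.

The cell is the space $\A^6$ of symmetric $3\times3$ matrices, embedded by
$A\mapsto(1,A,\adj A,\det A)$, and $p=(0,0,0,1)$. So $U$ is given by $6-n$
equations of degree two, with quadratic parts $\tr(b\adj A)$. The conics $b$ cut
out the lines through $p$ on the Veronese surface. The form $\tr(b\adj A)$ has
rank $3$, $4$, $6$ if $b$ has rank $1$, $2$, $3$, respectively. For $n=5$ it
follows that $U$ is $\A^5$ or $\{z_1^2+\dots+z_r^2=1\}\times\A^{6-r}$ with
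$r\ge3$. These varieties are flexible.

Let $n=4$. By \ref{sit:lines} the pencil of conics has four distinct base points.
So the pencil of quadratic parts has a member of rank $6$ and three members of
rank $4$. Therefore in suitable coordinates $U$ is given by
\[
\sum_{i=1}^3s_it_i+c=0,\qquad
\sum_{i=1}^3(\mu_is_it_i+a_is_i+b_it_i)+c'=0,
\]
with distinct $\mu_i$. The Jacobian matrix has rank two on $U$, and its columns
come in three pairs
\[
C(s_i)=(t_i,\ \mu_it_i+a_i),\qquad C(t_i)=(s_i,\ \mu_is_i+b_i).
\]
Where $C(s_1)$ and $C(s_2)$ are independent, which is a condition on $(t_1,t_2)$,
one can solve for $s_1$ and $s_2$. On this open set the translations of
$(s_3,t_3)$ with $t_1,t_2$ fixed are local actions. The same holds for any two
columns from different pairs.

Let a closed invariant subset $Z$ meet $U$ at a point $z$. Suppose that two
columns from different pairs, say $C(s_1)$ and $C(s_2)$, are independent at $z$.
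Staying in $Z$, we can make $t_3$ general. Then $C(s_3)\ne0$ is independent of
one of these columns, say of $C(s_1)$, and we can make $t_2$ general while
keeping $t_3$. Now $C(s_2)$ and $C(s_3)$ are independent, and $(s_1,t_1)$ can be
made arbitrary. Hence $Z=X$.

If there are no such columns, then two of the pairs vanish at $z$, say the second
and the third. Then $a_2=b_2=a_3=b_3=0$, and
\[
U=\{s_2t_2=f_2(s_1,t_1),\ \ s_3t_3=f_3(s_1,t_1)\}
\]
with $\deg f_2=\deg f_3=2$. A suspension $uv=f$, with $f$ nonconstant, over a
flexible affine variety is flexible \cite{AKZ12}. So $U$ is flexible, and again
$Z=X$.
\end{proof}

\section{Quadric surfaces in the varieties of genus $6$}\label{sec:6}

Let $\dim V=5$, and let $\cC\subset\PP(\CC\oplus\Lambda^2V)$ be the cone over
$\Gr(2,V)$. Consider a smooth fivefold $X'=\cC\cap\PP(W)\cap\{Q=0\}$, where $W$
is a hyperplane. It misses the vertex of $\cC$, so there is a finite map
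$x\mapsto U_x$ from $X'$ to $\Gr(2,V)$. We project from quadric surfaces on $X'$,
as is done for special fourfolds in \cite{DIM15}.

For $0\ne\varphi\in V^*$ put $V_\varphi=\ker\varphi$. The contraction
$x\mapsto\varphi\ctr x$, extended by zero on $\CC$, has kernel
$E=\CC\oplus\Lambda^2V_\varphi$. Put $W_\varphi=W\cap E$, and
$E_a=\CC\oplus(a\wedge V_\varphi)$ for $0\ne a\in V_\varphi$. Note that
$\PP(E_a)\subset\cC$. The quadrics through $X'$ restrict on $W_\varphi$ to the
pencil spanned by $Q$ and the Pfaffian form $\Pf$ of $\Lambda^2V_\varphi$.

\begin{lem}\label{lem:EPW}
There is an irreducible surface $\cG$ of pairs $(\varphi,q)$, with $q\ne\Pf$ a
member of this pencil, which maps finitely to $\PP(V^*)$ and whose image lies in
no hyperplane. For a general pair the following hold:
\begin{enumerate}
\item[(i)] $\dim W_\varphi=6$, $\rk q=4$, and no member of the pencil has rank
$\le2$;
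\item[(ii)] the kernel of $\Pf|_{W_\varphi}$ contains no point of $X'$, and
$\dim(E_a\cap W)=3$ for all $a$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\PP(W)$ misses the vertex, identify $W$ with $W_0=\Lambda^2V$ and put
$Q_0=Q$. Otherwise $W=\CC\oplus W_0$, where $W_0$ is the kernel of a skew form
$\omega$ on $V$, and we may assume $Q=z^2+Q_0$. In this case the smoothness of
$X'$ implies that $\rk\omega=4$ and that $Q_0$ defines a smooth fourfold in
$\Gr(2,V)\cap\PP(W_0)$. In both cases $\dim W_\varphi=6$.

Put $V_6=V\oplus\CC v_0$ and fix a trivialization of $\Lambda^5V$. The subspace
\[
\mathsf A=\{\xi+v_0\wedge w\mid \xi\in\Lambda^3V,\ w\in W_0,\
\xi\wedge w'=Q_0(w,w')\ \text{for all } w'\in W_0\}
\]
of $\Lambda^3V_6$ is Lagrangian, and by smoothness it contains no decomposable
vector \cite[Theorem~3.16]{DK18}. Let $\mathsf Y^k$ be the set of hyperplanes
$V'\subset V_6$ with $\dim(\mathsf A\cap\Lambda^3V')\ge k$. By results of
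O'Grady, see \cite[Theorem~B.2]{DK18}, $\mathsf Y^1$ is a sextic hypersurface,
its singular locus $\mathsf Y^2$ is an irreducible surface of degree $40$,
$\mathsf Y^3$ is finite, and $\mathsf Y^4$ is empty.

A hyperplane $V'\ne V$ has the form $V_\varphi\oplus\CC(v_0+v)$ with $v\in V$.
Let $\eta\in\Lambda^3V_\varphi$ and $w\in\Lambda^2V_\varphi$. Then
$\eta+(v_0+v)\wedge w$ lies in $\mathsf A$ if and only if $w\in W_0$ and
\[
\eta\wedge w'=Q_0(w,w')-v\wedge w\wedge w'\qquad\text{for all } w'\in W_0 .
\]
Now $\Lambda^3V_\varphi$ is the annihilator of $\Lambda^2V_\varphi$, and
$W_0+\Lambda^2V_\varphi=\Lambda^2V$. So $\dim(\mathsf A\cap\Lambda^3V')$ is the
corank of the member $q(w)=Q(w)-v\wedge w\wedge w$ of the pencil. Every member
other than $\Pf$ arises in this way.

Take $\cG=\mathsf Y^2$. It does not contain the point $V$, since
$\dim(\mathsf A\cap\Lambda^3V)\le1$. So its projection to $\PP(V^*)$ is finite.
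It is cut out by quintics, so if it lay in a hyperplane, its degree would be at
most $25$. In particular, when $\omega$ is present, the general $\varphi$ does
not vanish on $\ker\omega$, and so $\omega|_{V_\varphi}$ is nondegenerate. Thus
in both cases the kernel of $\Pf|_{W_\varphi}$ is at most the vertex of $\cC$,
and $E_a\not\subset W$. The assertions follow.
\end{proof}

For a general pair $(\varphi,q)$ we choose the equation $Q$ of $X'$ so that it
restricts to $q$. Put $K=\ker q$. The points of $\PP(K)\cap\cC$ lie on $X'$; we
call them \emph{nodes}.

\begin{lem}\label{lem:nodes}
\begin{enumerate}
\item[(i)] For a general pair, the line $\PP(K)$ does not lie on $\cC$.
\item[(ii)] Fix $x\in X'$. For a general pair, $a=\varphi\ctr x$ is nonzero, and
$Q(x,y)\ne0$ for every node $y$ with $a\in U_y$.
\end{enumerate}
\end{lem}

\begin{proof}
For $y\in K$ the linear form $Q(y,\cdot)$ on $W$ vanishes on $W_\varphi$. So
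$Q(y,w)=m_y(\varphi\ctr w)$ for a form $m_y\in V_\varphi^*$ depending linearly on
$y$. For a node $y$ put $v(y)=m_y\ctr y\in U_y$. Contraction with $\varphi$ maps
the tangent space of $\cC$ at $y$ into $U_y$. As $X'$ is smooth at $y$, the form
$m_y$ is nonzero on $U_y$, that is, $v(y)\ne0$.

Since the pair is general, a node $y$ can be moved along with any first order
motion of the pair in $\cG$. From $\varphi\ctr y=0$ we get
$\varphi\ctr\dot y=-\dot\varphi\ctr y$. As $y$ stays on $X'$,
\begin{equation}\label{eq:conormal}
0=Q(y,\dot y)=-m_y(\dot\varphi\ctr y)=\dot\varphi\bigl(v(y)\bigr).
\end{equation}
So all the $v(y)$ lie in the annihilator of the tangent plane to the image of
$\cG$, which is a two-dimensional subspace of $V$.

(i) Suppose $\PP(K)\subset\cC$. Since $v$ is quadratic in $y$ and nowhere zero,
it defines a double cover $\PP(K)\to\PP^1$. The $\PP(U_y)$ form a pencil of lines
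through a point. If $y\ne y'$ have the same image, then this image lies in
$\PP(U_y\cap U_{y'})$, so it is that point. This is absurd.

(ii) The image of $\cG$ lies in no hyperplane. Hence $a\ne0$, and the map
$\cG\dashrightarrow\PP(U_x)$ sending $\varphi$ to $[a]=\PP(U_x\cap V_\varphi)$ is
nonconstant. So $\dot\varphi(a)\ne0$ for some tangent vector. If $a\in U_y$ and
$Q(x,y)=m_y(a)=0$, then $v(y)$ is proportional to $a$. This contradicts
\eqref{eq:conormal}.
\end{proof}

The form $q$ defines a smooth quadric surface $\bar q\subset\PP(W_\varphi/K)$.
Its points are the isotropic $3$-spaces $N\supset K$, and its lines are the
isotropic $4$-spaces $\Lambda\supset K$.

\begin{lem}\label{lem:N}
For a general pair and general $N\in\bar q$, the form $\Pf|_N$ is nondegenerate.
\end{lem}

\begin{proof}
The discriminant of $\Pf$ on $K+\CC w$ is a quadratic form $d(w)$ on
$W_\varphi/K$. By Lemma~\ref{lem:nodes}(i), $\Pf|_K\ne0$. If $\Pf|_K$ has rank
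one and $y$ is the node, then $d$ is a nonzero multiple of $\Pf(y,\cdot)^2$. By
Lemma~\ref{lem:EPW}(ii) it has rank one, so it does not vanish on $\bar q$. If
$\Pf|_K$ has rank two, then $d$ is a nonzero multiple of the restriction of $\Pf$
to the $\Pf$-orthogonal complement of $K$. If $d$ vanished on $\bar q$, then some
$\Pf-cq$ would have rank two, contrary to Lemma~\ref{lem:EPW}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(b)}]
Let $Z\subset X$ be closed and invariant, and let $x\in Z$. If $n=5$ put $X'=X$.
If $n=6$ let $X'$ be a smooth hyperplane section through $x$. Take a general pair
$(\varphi,q)$ for $X'$, with $Q$ now an equation of $X$. Let $\Lambda$ be general
in either ruling of $\bar q$, and let $\pi\colon X\dashrightarrow\PP^n$ be the
projection from $\PP(\Lambda)$.

Fix $e\in V$ with $\varphi(e)=1$. Let $w$ be a vector in the linear span of $X$
with $a=\varphi\ctr w\ne0$, and let $\xi\in\Lambda$. Then $w+\xi$ lies on $X$ if
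and only if
\[
w+\xi-e\wedge a\in E_a\qquad\text{and}\qquad Q(w)+2Q(w,\xi)=0 .
\]
This is a square system over $\{a\ne0\}$, with linear part
\[
M(w)\colon\Lambda\to(E/E_a)\oplus\CC,\qquad \xi\mapsto(\xi,\,Q(w,\xi)).
\]
The bundle with fibres $E/E_a$ on $\PP(V_\varphi)$ has degree $2$. So the
determinant is a cubic $F=Q(w,\varepsilon(a))$, where
$\varepsilon\colon V_\varphi\to\Lambda$ is quadratic.

For $0\ne o\in W_\varphi/\Lambda$ the form
$\alpha_o=\partial_oF=q(o,\varepsilon(a))$ depends only on $a$. It vanishes at
$a$ if and only if $N\cap E_a\ne0$, where $N=\Lambda\cap o^\perp$ is the
corresponding point of $\bar q$. So $\{\alpha_o=0\}\subset\PP(V_\varphi)$ is the
union of the lines $\PP(U_y)$ with $y\in\PP(N)\cap\cC$. For general $o$ these
lines form a ruling of a smooth quadric, by Lemma~\ref{lem:N}, and this quadric
varies with $o$. Hence $o$ is a double point of $F$ with $\rk\alpha_o=4$, and
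$\pi$ is determinantal over $\{a\ne0\}$. By \ref{sit:cubic} and
Proposition~\ref{prop:susp}, $X_{\alpha_o}$ is mobile.

Now put $a=\varphi\ctr x\ne0$.

\emph{Case 1: $a\notin U_y$ for all nodes $y$.} Then $E_a\cap K=0$, so
$E_a\cap W$ maps onto a plane in $\PP(W_\varphi/K)$. The general $N\in\bar q$ is
off this plane. Hence $\alpha_o(x)\ne0$, and $Z=X$. This case applies to any
point of $Z\cap X'$ with $a\ne0$; it does not need the pair to be general with
respect to that point.

\emph{Case 2: $a\in U_y$ for a node $y$.} By Lemma~\ref{lem:nodes}(i),
$E_a\cap K=\CC y$. So $E_a\cap W$ maps onto a line in $\PP(W_\varphi/K)$. This
line misses the general member $\Lambda$ of at least one ruling of $\bar q$. For
such $\Lambda$ we have $E_a\cap\Lambda=\CC y$. By Lemma~\ref{lem:nodes}(ii),
$M(x)$ is injective, that is, $F(x)\ne0$.

All the $\alpha_o$ vanish at $a$, with nonzero differential for general $o$.
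Applying Lemma~\ref{lem:line} to two such $o$ in turn, we see that $Z$ contains
the affine plane $x+W_\varphi/\Lambda$ of $X_F$. This is a surface in $X'$, and
$a\in U_{x'}$ for all its points $x'$. Take a second general pair
$(\varphi',q')$, with $\varphi'(a)\ne0$. Then $U_{x'}$ is spanned by $a$ and
$\varphi'\ctr x'$, so the points $[\varphi'\ctr x']$ fill a surface. One of them
lies off the at most two lines $\PP(U_{y'})$ given by the nodes of the second
pair. By Case 1, $Z=X$.

Thus $X$ is mobile, and Proposition~\ref{prop:crit} applies.
\end{proof}

\section{Planes in intersections of three quadrics}\label{sec:5}

Let $X=\{q_1=q_2=q_3=0\}\subset\PP(V)=\PP^{n+3}$. Let $\Pi=\PP(L)\subset X$ be a
plane, and let $e_1,e_2,e_3$ be a basis of $L$. The projection from $\Pi$ is
given over $\PP^n=\PP(V/L)$ by a square linear system with matrix
\[
M(x)=\bigl(q_i(x,e_j)\bigr).
\]
For $x\in X$ we have $\PP(\ker M(x))=\Pi\cap\bT_xX$. Regard $M$ as a linear map
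from $V/L$ to the space of $3\times3$ matrices, and let $K$ be the annihilator of
its image. Since $X$ is smooth along $\Pi$, the space $K$ contains no matrix of
rank one.

We call $\Pi$ \emph{good} if $\PP(\im M)$ meets the Segre variety
$\PP^2\times\PP^2$ in a reduced scheme of dimension $4-\dim K$.

\begin{lem}\label{lem:good}
\begin{enumerate}
\item[(i)] If $\dim\im M\ge7$, then $\Pi$ is good.
\item[(ii)] If $\Pi$ is good, then the open set $\{x\in X\mid\rk M(x)\ge2\}$ is
mobile.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A nonzero element of $K$ has rank at least $2$, so the corresponding
hyperplane is tangent to $\PP^2\times\PP^2$ in at most one point. As
$\dim K\le2$, the intersection is transversal outside a set of dimension at most
$1$. All its components have dimension at least $2$. So it is a generically
reduced complete intersection, hence reduced.

(ii) For $F=\det M$ we have $\partial_oF(x)=\tr(\adj M(x)\cdot M(o))$. If
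$\rk M(x)=2$, then $\adj M(x)$ has rank one, so it does not annihilate $\im M$.Thus $dF(x)\ne0$ whenever $\rk M(x)\ge2$. The singular locus of $F$ therefore has
codimension $4$ in $\PP^n$, and $F$ is irreducible.

As $\PP^2\times\PP^2$ is arithmetically Cohen--Macaulay and $\Pi$ is good, the
space $\im M$ is spanned by matrices of rank one. So if $\rk M(x)\ge2$, there is
a point $o$ with $\rk M(o)=1$ and $\partial_oF(x)\ne0$. In suitable bases
$\partial_oF$ is a $2\times2$ minor of $M$. Every pencil of $2\times2$ matrices
has a member of rank one. So the four entries of this minor satisfy at most one
linear relation, and that relation has rank two. Hence $\rk\partial_oF\ge3$. Now
apply \ref{sit:cubic} and Proposition~\ref{prop:susp}.
\end{proof}

\begin{lem}\label{lem:sweep}
Let $n=6$. The planes on $X$ sweep out a subset of dimension at least $5$, and
$\dim(X\cap\bT_xX)\le3$ for all $x\in X$.
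\end{lem}

\begin{proof}
The lines in $\PP^5$ form a family of dimension $8$, and each imposes $9$
conditions on a triple of quadrics. A general triple through a line defines a
smooth K3 surface, which has finitely many lines. So the triples with a common
line form a hypersurface. It is defined by an
$\mathrm{SL}_3\times\mathrm{SL}_6$-invariant of some degree $d>0$. Evaluating
this invariant on the second fundamental form of $X$ gives a section of
\[
\bigl(\omega_X\otimes\det\cN_{X/\PP^9}\bigr)^{\otimes d/3}=\OO_X(2d/3).
\]
It vanishes at least on a divisor. Since $X\cap\bT_xX$ is the cone over the base
locus of the second fundamental form at $x$, every zero lies on a plane of $X$.

The set $X\cap\bT_xX$ is cut out by quadrics in $\PP^6$, so a component of
dimension at least $4$ would have degree at most $4$. By the Lefschetz theorem,
however, its degree would be divisible by $8$.
\end{proof}

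\begin{prop}\label{prop:planes}
If $n\ge6$, then for every $x\in X$ there is a plane on $X$ with
$\dim\im M\ge7$ and $\rk M(x)\ge2$.
\end{prop}

\begin{proof}
Passing to a smooth linear section through $x$, we may assume $n=6$. The normal
bundle $\cN$ of a plane $\Pi\subset X$ fits in the exact sequence
\[
0\to\OO_\Pi(-2)^{\oplus3}\to(V/L)^*\otimes\OO_\Pi(-1)\to\cN^\vee\to0,
\]
whose first map is given by $M$. So $\rk\cN=4$, $\det\cN=\OO(1)$ and
$H^0(\cN^\vee)=0$.

By Lemma~\ref{lem:sweep} there is a family of planes, over a smooth irreducible
threefold, whose evaluation map to $X$ is generically finite. Let $\Pi$ be a
general member. The family gives three generically independent sections of $\cN$.
Their wedge product $\sigma\in H^0(\cN^\vee(1))$ vanishes exactly where the
evaluation map is not an immersion. As $H^0(\cN^\vee)=0$, the section $\sigma$
does not vanish along any line.

Suppose that $\rk M(x)\le1$ for the general member. Then each general member
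meets $\bT_xX$ at least in a line. In the total space of the family we get a
subvariety of dimension at least $4$, which is mapped to $X\cap\bT_xX$. By
Lemma~\ref{lem:sweep} the evaluation map is nowhere an immersion along it. So
$\sigma$ vanishes along a line, a contradiction.

Suppose that $M$ has a kernel on the $7$-dimensional space $V/L$. Then
$\cN=\OO(1)\oplus\cN'$, where $\cN'$ has rank $3$ and trivial determinant. The
bundle $\cN'$ has two generically independent sections. Their wedge product is a
nonzero section of $\cN'^\vee\subset\cN^\vee$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(c)} and \textup{(d)}]
For $n\ge6$ the variety $X$ is mobile by Proposition~\ref{prop:planes} and
Lemma~\ref{lem:good}.

Let $n=5$ and let $X$ be general. Its scheme of planes is finite, reduced and
nonempty \cite[Th\'eor\`eme~2.1]{DM98}. Its degree is $c_6(S^2\mathcal U^\vee)^3$,
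where $\mathcal U$ is the tautological bundle on $\Gr(3,9)$. The class
$c_6(S^2\mathcal U^\vee)$ is divisible by $8$, so $X$ contains at least two
planes. The variety of pairs $(X,\Pi)$ is irreducible and generically finite over
the space of all $X$, and the general pair is good by Bertini's theorem. So all
planes on $X$ are good.

These planes are pairwise disjoint. Indeed, pairs of planes in $\PP^8$ meeting in
a point depend on $32$ parameters and impose $33$ conditions on $X$. For pairs
meeting in a line the numbers are $26$ and $27$. If $x\notin\Pi$ and
$\rk M(x)\le1$, then $x$ and a line in $\Pi\cap\bT_xX$ span a second plane on $X$
meeting $\Pi$, which is impossible. So $X\setminus\Pi$ is mobile by
Lemma~\ref{lem:good}, and two such sets cover $X$.

In both cases Proposition~\ref{prop:crit} completes the proof.
\end{proof}

\begin{rem}\label{rem:open}
The argument applies to any smooth fivefold of genus $5$ such that each tangent
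space $\bT_xX$ meets some good plane in at most one point. We do not know whether
every smooth fivefold has this property. The proof of
Proposition~\ref{prop:planes} does not extend to it, because planes on a fivefold
need not move.
\end{rem}

\begin{thebibliography}{AFKKZ13}

\bibitem[AFKKZ13]{AFKKZ13} I.~Arzhantsev, H.~Flenner, S.~Kaliman,
F.~Kutzschebauch, M.~Zaidenberg, \emph{Flexible varieties and automorphism
groups}, Duke Math. J. 162 (2013), 767--823.

\bibitem[AKZ12]{AKZ12} I.~Arzhantsev, K.~Kuyumzhiyan, M.~Zaidenberg, \emph{Flag
varieties, toric varieties, and suspensions: three instances of infinite
transitivity}, Sb. Math. 203 (2012), 923--949.

\bibitem[BKM25]{BKM25} A.~Bayer, A.~Kuznetsov, E.~Macr\`i, \emph{Mukai models of
Fano varieties}, preprint, 2025.

\bibitem[BMP26]{BMP26} V.~Benedetti, L.~Manivel, N.~Perrin, \emph{Quantum
cohomology and irrationality of Gushel--Mukai fourfolds}, arXiv:2603.17487.

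\bibitem[CPPZ21]{CPPZ21} I.~Cheltsov, J.~Park, Yu.~Prokhorov, M.~Zaidenberg,
\emph{Cylinders in Fano varieties}, EMS Surv. Math. Sci. 8 (2021), 39--105.

\bibitem[DIM15]{DIM15} O.~Debarre, A.~Iliev, L.~Manivel, \emph{Special prime Fano
fourfolds of degree $10$ and index $2$}, in: Recent Advances in Algebraic
Geometry, Cambridge Univ. Press, 2015, 123--155.

\bibitem[DK18]{DK18} O.~Debarre, A.~Kuznetsov, \emph{Gushel--Mukai varieties:
classification and birationalities}, Algebr. Geom. 5 (2018), 15--76.

\bibitem[DM98]{DM98} O.~Debarre, L.~Manivel, \emph{Sur la vari\'et\'e des espaces
lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. 312 (1998),
549--574.

\bibitem[HaT23]{HaT23} N.~T.~A.~Hang, H.~L.~Truong, \emph{The affine cones over
Fano--Mukai fourfold of genus $7$ are flexible}, arXiv:2304.02293.

\bibitem[HPT18]{HPT18} B.~Hassett, A.~Pirutka, Yu.~Tschinkel, \emph{Intersections
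of three quadrics in $\PP^7$}, Surv. Differ. Geom. 22, Int. Press, 2018,
259--274.

\bibitem[HoT22]{HoT22} M.~Hoff, H.~L.~Truong, \emph{Flexibility of affine cones
over Mukai fourfolds of genus $g\ge7$}, arXiv:2208.09109.

\bibitem[KZ99]{KZ99} S.~Kaliman, M.~Zaidenberg, \emph{Affine modifications and
affine hypersurfaces with a very transitive automorphism group}, Transform.
Groups 4 (1999), 53--95.

\bibitem[KPZ11]{KPZ11} T.~Kishimoto, Yu.~Prokhorov, M.~Zaidenberg, \emph{Group
actions on affine cones}, CRM Proc. Lecture Notes 54, Amer. Math. Soc., 2011,
123--163.

\bibitem[KKLV89]{KKLV89} F.~Knop, H.~Kraft, D.~Luna, T.~Vust, \emph{Local
properties of algebraic group actions}, DMV Seminar 13, Birkh\"auser, 1989,
63--75.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic
varieties}, Springer, 1996.

\bibitem[Mel99]{Mel99} M.~Mella, \emph{Existence of good divisors on Mukai
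varieties}, J. Algebraic Geom. 8 (1999), 197--206.

\bibitem[MPS18]{MPS18} M.~Micha{\l}ek, A.~Perepechko, H.~S\"u{\ss},
\emph{Flexible affine cones and flexible coverings}, Math. Z. 290 (2018),
1457--1478.

\bibitem[Muk89]{Muk89} S.~Mukai, \emph{Biregular classification of Fano $3$-folds
and Fano manifolds of coindex $3$}, Proc. Natl. Acad. Sci. USA 86 (1989),
3000--3002.

\bibitem[Pe13]{Pe13} A.~Perepechko, \emph{Flexibility of affine cones over del
Pezzo surfaces of degree $4$ and $5$}, Funct. Anal. Appl. 47 (2013), 284--289.

\bibitem[PZ20]{PZ20} Yu.~Prokhorov, M.~Zaidenberg, \emph{Affine cones over
Fano--Mukai fourfolds of genus $10$ are flexible}, arXiv:2005.12092.

\bibitem[ST25]{ST25} K.~Shakhmatov, H.~L.~Truong, \emph{Flexibility of affine
cones over a smooth complete intersection of two quadrics}, arXiv:2512.05219.

\end{thebibliography}
\end{document}
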